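# Regularized integrals and A-cycle integrals in every genus and with arbitrary poles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Zhou proved that the regularized integral of an elliptic function with poles on the diagonals is the modular completion of the average of its ordered A-cycle integrals. We prove their limit formula for curves of every genus and for arbitrary polar divisors. The plain average becomes an average weighted by volumes of rational polytopes. We also extend their almost-holomorphy and weight-decomposition statements in two directions: to symmetrized integrals in every genus, and to all torsion arrangements in genus one. Without symmetrization, almost-holomorphy fails in genus three.

## 1. Introduction

### 1.1 Previous results

Let $\Phi(z_1,\dots,z_n;\tau)$ be a meromorphic elliptic function with poles only on the diagonals. Li and Zhou [LZ1, Theorems 3.4 and 3.9] proved the following.

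1. The regularized integral of $\Phi\prod_i d^2z_i/\operatorname{Im}\tau$ over $E_\tau^n$ is a polynomial in $1/\operatorname{Im}\tau$ with holomorphic coefficients. Its constant term, the *holomorphic limit*, is the average of the $n!$ ordered A-cycle integrals.
2. If $\Phi$ is modular of weight $m$, so is the regularized integral.
3. Each ordered A-cycle integral is then quasi-modular of mixed weight at most $m$, with explicit components.

The mixed weight, and the pure weight of the average, were found earlier [GM1, OP]. Later work established holomorphic anomaly equations [LZ2] and Dijkgraaf's master equation [GLT], again in genus one with diagonal poles.

Mixed-weight quasi-modularity is also known for the level-two arrangement with poles on $z_i=\pm z_j$ and at 2-torsion points [GM2, Theorem 5.6]. See [HM, RL] for recent related results. Some of these theorems allow quasi-elliptic integrands, which we do not consider. Zhou [Z] gave a Hodge-theoretic description of regularized integrals for hypersurface arrangements on a fixed variety.

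To my knowledge, the comparison of multiple regularized integrals with A-cycle integrals has not been proved in higher genus or for general polar divisors.

### 1.2 Setting

Let $M$ be a simply connected complex manifold. Let $(C_s)_{s\in M}$ be a holomorphic family of compact Riemann surfaces of genus $g\ge1$, with a flat symplectic basis $A_a,B_a$ of homology. Let $\omega$ be the column of normalized holomorphic differentials and $\Omega$ the period matrix. Put
$$T=(\Omega-\bar\Omega)^{-1},\qquad \chi=-T\bar\omega .$$
Thus $\chi_a$ is the antiholomorphic form with $\int\omega_b\wedge\chi_a=\delta_{ab}$.

Let $D_s\subset X_s=C_s^n$ be a holomorphic family of hypersurfaces, and put $U_s=X_s\setminus D_s$. We assume that the pairs $(X_s,D_s)$ are topologically locally trivial and have a simultaneous resolution to normal crossings. Every family has these properties generically, by Hironaka's theorem and Thom's isotopy lemma. The diagonals have them everywhere. We identify the homology groups of different fibres by parallel transport.

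Let $\varphi_s$ be a holomorphic family of meromorphic $n$-forms with poles of any order on $D_s$. For $\mathbf a=(a_1,\dots,a_n)$ define
$$I_{\mathbf a}(s)=\epsilon_n\,\mathrm{PV}\!\!\int_{X_s}\varphi_s\wedge(\chi_{a_1}\boxtimes\dots\boxtimes\chi_{a_n}),\qquad \epsilon_n=(-1)^{n(n-1)/2}.$$
The principal value is recalled in §2. For $g=1$ and $\varphi=\Phi\,dz_1\cdots dz_n$ with diagonal poles, this is the integral of Li and Zhou.

Modularity is immediate from the definition. Suppose an automorphism $\gamma$ of $M$ is covered by isomorphisms $\tilde\gamma:C_s\to C_{\gamma s}$ preserving $D$. Then $\tilde\gamma^*\omega=(J^\top)^{-1}\omega$, where $J=c\Omega+d$ is the usual automorphy factor. Hence $\tilde\gamma^*\chi=J\chi$. Say that $\varphi$ has *weight $\kappa$* if $\tilde\gamma^*\varphi_{\gamma s}=\det(J)^\kappa\varphi_s$. In that case
$$I(\gamma s)=\det(J)^\kappa J^{\otimes n}I(s).\tag{1}$$
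In genus one, $\kappa=m-n$.

### 1.3 The limit formula

To define a holomorphic limit in general, we let the antiholomorphic variable degenerate on its own. A *cusp* consists of the following data.

* A proper flat family $\mathcal C\to S$ of nodal curves over a complex manifold, and a point $o\in S$ whose fibre is irreducible with $g$ nodes.
* A closed analytic subset $\mathcal D$ of the $n$-th fibre power of $\mathcal C$.
* A relatively compact subanalytic set $\Sigma\subset S$ with $o\in\overline\Sigma$, and a continuous map $\Sigma\to M$ along which the two families of curves and divisors are identified. The vanishing cycle of the $a$-th node must have class $A_a$.

We write $t$ both for a point of $\Sigma$ and for its image in $M$. Nothing is assumed about the behaviour of $\varphi$ at the cusp.

Near the $a$-th node, $\mathcal C$ is given by $u_aw_a=q_a(t)$ with $|u_a|,|w_a|<2$. Put
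$$L_a=-\tfrac1{2\pi}\log|q_a|,\qquad L=\min_aL_a .$$
For $0<y<1$, let $A_a(y)$ be the circle $|u_a|=|q_a|^y$, oriented by $\arg u_a$. Exchanging $u_a$ and $w_a$ if necessary, its class is $A_a$. For $y\in(0,1)^n$ put
$$\mathbf A_y=A_{a_1}(y_1)\times\dots\times A_{a_n}(y_n),\qquad G_t=\{y:\mathbf A_y\cap D_t=\emptyset\}.$$
For $y\in G_t$, the torus $\mathbf A_y$ defines a class in $H_n(U_t)=H_n(U_s)$.

**Theorem 1 (every genus, arbitrary poles).**

(a) $I_{\mathbf a}$ extends uniquely to a function $I_{\mathbf a}(s,t)$ on $M\times M$ that is holomorphic in $s$, antiholomorphic in $t$, and satisfies $I_{\mathbf a}(s,s)=I_{\mathbf a}(s)$.

(b) Fix $s$ and let $t\to o$ in a cusp. Then $(0,1)^n\setminus G_t$ has volume $O(1/L)$, and
$$I_{\mathbf a}(s,t)=\int_{G_t}\Big(\int_{\mathbf A_y}\varphi_s\Big)dy+O(1/L).$$

(c) Suppose $S$ is a disc and $\Sigma$ is a radius. Then finitely many rational hyperplanes cut $(0,1)^n$ into open polytopes $\sigma$ such that, for $y\in\sigma$ and small $t$, the torus $\mathbf A_y$ misses $D_t$ and has a constant class $\mathbf A_\sigma$. Moreover,
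$$\lim_{t\to o}I_{\mathbf a}(s,t)=\sum_\sigma\operatorname{vol}(\sigma)\int_{\mathbf A_\sigma}\varphi_s .$$

If $I_{\mathbf a}$ is a polynomial in $T$ with holomorphic coefficients, this limit is its constant term (§3). If $D$ is the big diagonal, the limit is
$$\mathrm{Av}_{\mathbf a}=\frac1{n!}\sum_{\pi\in S_n}\int_{A_{a_1}^{\pi(1)}\times\dots\times A_{a_n}^{\pi(n)}}\varphi ,\tag{2}$$
where $A_a^1,\dots,A_a^n$ are disjoint parallel copies of the curve $A_a$.

In genus one, Theorem 1 applies to every rational function of the $\wp(z_i)$ and $\wp'(z_i)$ whose coefficients are meromorphic near $q=0$. One takes $\mathcal C$ to be the Weierstrass family and $M=\{\operatorname{Im}\tau>c\}$ with $c$ large.

### 1.4 Almost-holomorphy and weights in every genus

Let $P=\{p_1,\dots,p_r\}$, with $r\ge0$, be disjoint holomorphic sections. Let
$$D=\bigcup_{i<j}\{z_i=z_j\}\cup\bigcup_i\{z_i\in P\}.$$
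Represent the $A_a$ by disjoint simple closed curves in $C\setminus P$. Number the parallel copies $A_a^i$ in the direction in which $B_a$ crosses them. For $j\ge2$ put
$$\eta_j=(\operatorname{Im}\Omega)^{-1}\operatorname{Im}\int_{p_1}^{p_j}\omega,$$
where the path avoids the A-curves.

*Almost holomorphic* means given by a polynomial in the entries of $T$ and the $\eta_j$, with coefficients holomorphic on $M$. The *constant term* is the value of this polynomial at $T=0$, $\eta_j=0$.

For $v\in\mathbb C^g$, put $I(v)=\sum_{\mathbf a}v_{a_1}\cdots v_{a_n}I_{\mathbf a}$. For $\pi\in S_n$, let $O^a_\pi$ be the integral of $\varphi$ over the torus $\{z_{\pi(i)}\in A_a^i\}$, oriented in the order $z_1,\dots,z_n$. Let $\operatorname{des}\pi=\#\{i:\pi(i)>\pi(i+1)\}$.

**Theorem 2.** Let $D$ be as above and $g\ge1$.

(a) $I(v)$ is almost holomorphic of degree at most $n$. Its constant term is $\sum_{\mathbf a}v_{a_1}\cdots v_{a_n}\mathrm{Av}_{\mathbf a}$.

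(b) There are almost holomorphic functions $\widehat O_k(v)$, $0\le k\le n$, homogeneous of degree $k$ in $v$, with $\widehat O_n=I$. Their constant terms $O_k(v)$ satisfy the polynomial identity
$$\sum_kN^kO_k(e_a)=\sum_{\pi\in S_n}\binom{N+n-1-\operatorname{des}\pi}{n}O^a_\pi ,$$
where $e_a$ is the $a$-th basis vector. In particular $O^a_{\rm id}=\sum_kO_k(e_a)$. If $\varphi$ has weight $\kappa$, then $\widehat O_k$ has weight $\det^\kappa\otimes\operatorname{Sym}^k$, that is,
$$\widehat O_k(\gamma s;v)=\det(J)^\kappa\,\widehat O_k(s;J^\top v).$$

(c) If $g\ge2$ and $P=\emptyset$, then
$$I(v)=\sum_{0\le j\le n/2}f_j(v)\,(v^\top Tv)^j,$$
where $f_j$ is a homogeneous polynomial of degree $n-2j$ with holomorphic coefficients.

The case $g=1$, $P=\emptyset$ gives statements 1–3 of Li and Zhou.

### 1.5 Torsion arrangements in genus one

Let $\Phi$ be a meromorphic elliptic function on $\mathbb C^n\times\mathbf H$ whose poles lie on finitely many divisors
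$$D_j=\{m_j\cdot z\equiv r_j+r_j'\tau\},\qquad 0\ne m_j\in\mathbb Z^n,\quad r_j,r'_j\in\mathbb Q .$$
This includes all root systems, at every level. Write $z=x+\tau y$ with $x,y\in\mathbb T=\mathbb R^n/\mathbb Z^n$. The walls $W_j=\{m_j\cdot y\equiv r_j'\}$ cut $\mathbb T$ into chambers. For a chamber $\sigma$ and $y\in\sigma$, put
$$F_\sigma(\tau)=\int_{\mathbb T}\Phi(x+\tau y;\tau)\,dx .$$

Choose $\ell$ so that each component of each intersection of the $D_j$, and likewise of the $W_j$, contains an $\ell$-torsion point. For positive $N\equiv1\pmod\ell$ and $y\in\sigma$, put
$$E_{\sigma\sigma'}(N)=\#\{y'\in\sigma':Ny'=y\}.$$

Here *quasi-modular of weight $w$* means the constant term of an element of $\mathcal O(\mathbf H)[1/\operatorname{Im}\tau]$ that transforms with weight $w$. As in the theorem of Li and Zhou, no growth condition is imposed.

**Theorem 3.**

(a) The regularized integral of $\Phi$ is a polynomial of degree at most $n$ in $1/\operatorname{Im}\tau$ with holomorphic coefficients. Its constant term is $\sum_\sigma\operatorname{vol}(\sigma)F_\sigma$.

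(b) $E_{\sigma\sigma'}(N)$ is independent of $y$ and is a polynomial in $N$ of degree at most $n$. Define $F_\sigma^{(k)}$ by
$$\sum_{\sigma'}E_{\sigma\sigma'}(N)F_{\sigma'}=\sum_{k=0}^nN^kF^{(k)}_\sigma .$$
Then $F_\sigma=\sum_kF_\sigma^{(k)}$ and $F_\sigma^{(n)}=\sum_{\sigma'}\operatorname{vol}(\sigma')F_{\sigma'}$. If $\Phi$ has weight $m$ for $\Gamma\subset \mathrm{SL}_2(\mathbb Z)$, then $F^{(k)}_\sigma$ is quasi-modular of pure weight $m-n+k$ for $\Gamma\cap\Gamma(\ell)$.

Thus every weight component is an explicit rational combination of A-cycle integrals, and no residues need to be computed.

Finally, the symmetrization in Theorem 2 cannot be dropped.

**Theorem 4.** Let $M$ be the Teichmüller space of genus 3, and let $n=3$. There is a family $\varphi$ with simple poles on the diagonals for which $I_{123}$ is not almost holomorphic.

### 1.6 Sources of the ideas

Proposition 5 is a higher-order-pole version of a case of the double copy formula of Brown and Dupont [BD]. For arrangements it is closely related to [Z]. That tropical volumes govern leading terms of periods is familiar from toric hypersurfaces [AGIS, Y]. The finite expansion (7) is a device of Denef and van den Dries [DD].

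Splitting cohomology by multiplication by $N$ is Lieberman's trick. The binomial coefficients in Theorem 2 are the riffle-shuffle counts of [BaD]. Theorem 4 was suggested by the nontrivial action of the Torelli group on the homology of three-point configuration spaces, due to Looijenga [Lo].

## 2. A bilinear relation

Let $X$ be a compact complex $n$-fold, $D$ a hypersurface and $U=X\setminus D$. Resolving $D$ changes neither $U$ nor $H^*(X,D)=H_c^*(U)$. In this section we therefore assume that $D$ has simple normal crossings. Let $\mathcal E(*D)$ denote the smooth forms with holomorphic poles on $D$, and $\mathcal E(\log D)$ those with logarithmic poles.

We recall the principal value of Herrera and Lieberman [HL]. Let $\varsigma$ be a holomorphic section of a Hermitian line bundle with zero set $D$. For a top form $\alpha\in\mathcal E(*D)$, define $\mathrm{PV}\!\int\alpha$ as the value at $\zeta=0$ of the analytic continuation of $\int\|\varsigma\|^{2\zeta}\alpha$. Integration by parts shows that the continuation is regular at $0$. For $f$ compactly supported in a chart and $k_j\ge1$, it gives
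$$\mathrm{PV}\!\!\int\frac{f\,dV}{z_1^{k_1}\cdots z_n^{k_n}}=\int\Big(\prod_j\frac{\partial_j^{k_j-1}}{(k_j-1)!}\Big)f\cdot\frac{dV}{z_1\cdots z_n}.$$
Hence PV is independent of the choices and vanishes on $\partial$-exact forms. By dominated convergence it is the Lebesgue integral on integrable forms. The last two properties characterize the regularized integral of [LZ1].

Call a smooth form on $X$ *relative* if it pulls back to zero on every component of $D$. The sheaves of relative forms are a fine resolution of the extension by zero of $\mathbb C_U$, because the radial homotopy of a polydisc preserves the coordinate hyperplanes. So relative forms compute $H^*(X,D)$, as does the subcomplex of forms compactly supported in $U$.

Let $\varphi$ be a closed $n$-form on $U$, and let $c\in H^n(X,D)$ be represented by a form $\vartheta$ compactly supported in $U$. Put
$$\langle\varphi,c\rangle=\epsilon_n\int_U\varphi\wedge\vartheta .$$
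An antiholomorphic $n$-form is closed, and it is relative for reasons of type.

**Proposition 5.** Let $\varphi$ be a meromorphic $n$-form with poles on $D$, and let $\psi$ be a holomorphic $n$-form. Then
$$\epsilon_n\,\mathrm{PV}\!\!\int_X\varphi\wedge\bar\psi=\langle\varphi,[\bar\psi]\rangle .$$

*Proof.* The inclusion $\Omega^\bullet(\log D)\subset\Omega^\bullet(*D)$ is a quasi-isomorphism [De, II.3]. Taking Dolbeault resolutions, we can write $\varphi=\alpha+d\beta$, with $\alpha\in\mathcal E(\log D)$ closed and $\beta\in\mathcal E(*D)$. By type,
$$d\beta\wedge\bar\psi=\partial(\beta^{n-1,0}\wedge\bar\psi).$$
So the principal value equals the convergent integral $\int\alpha\wedge\bar\psi$.

Write $\bar\psi=\vartheta+d\xi$, with $\vartheta$ compactly supported in $U$ and $\xi$ relative. Then $\int\alpha\wedge\vartheta=\int\varphi\wedge\vartheta$. It remains to show that $\int\alpha\wedge d\xi=0$.

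By a partition of unity, we may assume that $\xi$ is supported in a polydisc where $D=\{z_1\cdots z_p=0\}$. Apply Stokes' theorem on the region $|z_1|,\dots,|z_p|\ge\varepsilon$. For each $j\le p$, the form $\xi$ lies in the ideal generated by $z_j,\bar z_j,dz_j,d\bar z_j$. On the face $|z_j|=\varepsilon$ it is therefore $O(\varepsilon)$ in the frame $d\arg z_j,dz_i,d\bar z_i$ $(i\neq j)$. In the same frame, $\alpha=O(\prod_{i\ne j}|z_i|^{-1})$, which is integrable. Each boundary term is thus $O(\varepsilon)$. ∎

## 3. Proof of Theorem 1

### The extension

For $s,t\in M$, the matrix $\Omega_s-\bar\Omega_t$ has positive definite imaginary part, so it has an inverse $T(s,t)$. Put $\chi(s,t)=-T(s,t)\bar\omega_t$, a column of forms on $C_t$. Define
$$I_{\mathbf a}(s,t)=\big\langle\varphi_s,\,[\chi_{a_1}(s,t)\boxtimes\dots\boxtimes\chi_{a_n}(s,t)]\big\rangle ,\tag{3}$$
transporting the class from $H^n(X_t,D_t)$ to $H^n(X_s,D_s)$. By Proposition 5, $I_{\mathbf a}(s,s)=I_{\mathbf a}(s)$.

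By the relative de Rham theorem on a simultaneous resolution, $[\varphi_s]\in H^n(U_s)$ is holomorphic in $s$. For the same reason, the class in $H^n(X_t,D_t)$ of a holomorphic family of holomorphic $n$-forms is holomorphic in $t$. So (3) has the required dependence on $s$ and $t$. It is unique because the diagonal is a maximal totally real submanifold of $M\times\overline M$. This proves (a).

### A uniform bound on cycles

Fix a cusp and shrink $\Sigma$ towards $o$. *Definable* will refer to the o-minimal structure $\mathbb R_{\rm an,exp}$, in a finite atlas of relatively compact charts. We use the following standard facts [DM].

* Compact subanalytic pairs can be triangulated.
* A relatively compact subanalytic family of pairs is subanalytically trivial over each piece of a finite partition of its base into connected sets.
* In a definable family, the finite members have bounded cardinality.

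Stokes' theorem holds for subanalytic chains [Pa], so such chains can be used to compute periods.

It suffices to treat one piece of a trivializing partition of $\Sigma$. Over that piece, every class in $H_n(X_t,D_t;\mathbb Z)$ is represented by a subanalytic family of relative cycles $Z_t$. Indeed, triangulate one fibre and apply the trivialization.

Call a family of 1-forms on the curves $C_t$ *tame* if it is a finite sum of terms $b\,df$ of the following kind. The function $f$ is real, bounded and definable, and is fibrewise smooth on a definable fibrewise open set $V$. The function $b$ is a bounded Borel function on $V$. The term is extended by zero outside $V$. All bounds are uniform in $t$.

**Lemma 6.** If $\rho_1,\dots,\rho_n$ are tame, then $\int_{Z_t}|\rho_1\boxtimes\dots\boxtimes\rho_n|=O(1)$.

*Proof.* We may take $\rho_i=df_i$ and integrate over one simplex. The map $(f_1(z_1),\dots,f_n(z_n))$ sends the relevant part of the simplex into a fixed cube in $\mathbb R^n$. Almost all its fibres are finite, and their cardinality is bounded independently of $t$. The area formula gives the bound. ∎

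### The forms near the cusp

On the collar $\{|u_a|,|w_a|<1\}$, put $y^{(a)}=\log|u_a|/\log|q_a|\in(0,1)$. Extend $dy^{(a)}$ by zero. It is tame. We claim that
$$\omega_a=iL_a\,dy^{(a)}+\text{tame}.\tag{4}$$

The normalized differentials extend over $o$ as sections of the relative dualizing sheaf [F, Chapter III]. Outside the collars they therefore have bounded coefficients in finitely many charts. On the $b$-th collar, the relation $u_bw_b=q_b$ and the normalization of periods give
$$\omega_a=\frac{\delta_{ab}}{2\pi i}\frac{du_b}{u_b}+h_1\,du_b+h_2\,dw_b$$
with $h_1,h_2$ bounded. Finally,
$$\frac{du_b}{2\pi iu_b}=\frac{d\arg u_b}{2\pi}+iL_b\,dy^{(b)},$$
and $d\arg u_b$ is tame, as one sees by using two branches of the argument. This proves (4).

Apply Lemma 6 with $n=1$ and $D=\emptyset$ to the B-cycles. It gives $\Omega_t=i\operatorname{diag}(L_a)+O(1)$. For fixed $s$, it follows that
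$$T(s,t)=O(1/L),\qquad iT(s,t)\operatorname{diag}(L_a)=1+O(1/L).$$
Substituting into (4), we obtain
$$\chi_a(s,t)=dy^{(a)}+L^{-1}\cdot\text{tame}.\tag{5}$$

In particular $T(s,t)\to0$. Suppose $I_{\mathbf a}(s)$ is a polynomial in $T$ with holomorphic coefficients. By uniqueness in (a), its extension is the same polynomial in $T(s,t)$. Its limit at every cusp is then its constant term, as claimed in §1.3.

### The periods near the cusp

Let $\mathbf y=(y^{(a_1)}(z_1),\dots,y^{(a_n)}(z_n))$. This is a proper map from a product of collars onto $(0,1)^n$, with fibres $\mathbf A_y$. By (5), Lemma 6 and the area formula,
$$\int_{Z_t}\chi_{a_1}(s,t)\boxtimes\dots\boxtimes\chi_{a_n}(s,t)=\int_{(0,1)^n}d_t(y)\,dy+O(1/L).\tag{6}$$
Here $d_t(y)$ is the signed number of points of $Z_t$ above $y$. It is defined almost everywhere and is uniformly bounded.

For $y\in G_t$, choose an $n$-form $\mu$ of integral 1, compactly supported in the component of $G_t$ that contains $y$. Let $c_y\in H^n(X_t,D_t)$ be the class of $\mathbf y^*\mu$. It depends only on that component. By Fubini's theorem,
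$$\langle\varphi_s,c_y\rangle=\int_{\mathbf A_y}\varphi_s.$$
For every such $\mu$ we also have $c_y(Z_t)=\int d_t\,\mu$. Hence $d_t(y)=c_y(Z_t)$ for almost every $y\in G_t$.

Let $Z_t$ run through a basis of $H_n(X_t,D_t;\mathbb Q)$. We see that the classes $c_y$ stay in a bounded set. Once we know that the complement of $G_t$ has volume $O(1/L)$, equation (6) gives
$$[\chi_{a_1}(s,t)\boxtimes\dots\boxtimes\chi_{a_n}(s,t)]=\int_{G_t}c_y\,dy+O(1/L).$$
Pairing with $\varphi_s$ then proves (b).

### The tori that meet the divisor

Consider the point above $o$ whose $i$-th coordinate is the $a_i$-th node. Near it, the fibre power has coordinates $(t,u,w)$, centred at that point, with relations $u_iw_i=q_{a_i}(t)$. The set $\mathcal D$ is cut out by finitely many holomorphic functions $F$. Using the relations, write each as a convergent series
$$F=\sum_{m\in\mathbb Z^n}b_m(t)\,\mathbf u^m,\qquad \mathbf u^m=\prod_iu_i^{\max(m_i,0)}w_i^{\max(-m_i,0)}.$$

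The terms $b_m\mathbf u^m$ generate an ideal $\mathfrak a$ of the Noetherian ring $\mathbb C\{t\}[u,w]$. It is generated by the terms with $m$ in some finite set $\Lambda$. It is homogeneous for the grading by exponents of $(u,w)$, so every other term lies in $(u,w)\mathfrak a$. Krull's intersection theorem in $\mathbb C\{t,u,w\}$ now gives
$$F=\sum_{m\in\Lambda}b_m(t)\,\mathbf u^m(1+e_m),\qquad e_m(0)=0.\tag{7}$$
Fix a polydisc on which all $|e_m|\le\frac12$.

Let $t\in\Sigma$ be close to $o$. Since $D_t$ is nowhere dense, one of the functions $F$ has $b_m(t)\neq0$ for some $m\in\Lambda$. Discard the $y$ that have a coordinate within $O(1/L)$ of $0$ or $1$. For the remaining $y$, the torus $\mathbf A_y$ lies in the polydisc.

If such a torus meets $D_t$, then (7) forces two of the nonzero numbers $|b_m\mathbf u^m|$, $|b_{m'}\mathbf u^{m'}|$ to agree up to a factor $3|\Lambda|$. The logarithm of their ratio is affine in $y$, with gradient
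$$\big(-2\pi L_{a_i}(m_i-m_i')\big)_i.$$
This gradient has length at least $2\pi L$. So $y$ lies in one of boundedly many slabs of width $O(1/L)$. This completes (b).

For (c), fix one nonzero $F$. The functions $q_a$ and the nonzero $b_m$ are powers of $t$ times units. The slabs therefore converge to finitely many rational hyperplanes. Any compact convex subset $K$ of a complementary polytope $\sigma$ lies in $G_t$ for all small $t$. The tori vary continuously with $y\in K$ and $t$, so their class is constant. Dominated convergence in (b) gives (c).

For the big diagonal, the hyperplanes $y_i=y_j$ suffice. They cut out $n!$ simplices of volume $1/n!$, which gives (2). ∎

## 4. Chambers of a toric arrangement

We use the Mayer–Vietoris model of relative cohomology. Let $Y_j$ be finitely many closed submanifolds of a compact manifold $Y$. Assume they are subcomplexes of one triangulation, and that all intersections $Y_J$ are submanifolds. Put $Y_\emptyset=Y$.

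Then $H^*(Y,\bigcup Y_j)$ is computed by the total complex of $\bigoplus_{J,k}\mathcal E^k(Y_J)$. The total degree is $k+|J|$, and the two differentials are $d$ and the alternating sum of restrictions. This model is natural for smooth maps that send each $Y_j$ into the corresponding $Y_j'$. The $J=\emptyset$ component of a cocycle represents its image in $H^*(Y)$.

Apply this to the walls $W_j\subset\mathbb T$ of §1.5, and put $W=\bigcup W_j$. The space $H^n(\mathbb T,W)=H^n_c(\mathbb T\setminus W)$ has a basis $c_\sigma$, represented by forms of integral 1 compactly supported in the chambers $\sigma$.

**Lemma 7.** We can write $c_\sigma=\sum_{k=0}^n[c_{\sigma,k}]$, where $c_{\sigma,k}$ is a cocycle consisting of $k$-forms that are translation invariant on each component of each $W_J$. Moreover $c_{\sigma,n}=dy_1\wedge\dots\wedge dy_n$. For positive $N\equiv1\pmod\ell$,
$$\sum_kN^k[c_{\sigma,k}]=\sum_{\sigma'}E_{\sigma\sigma'}(N)\,c_{\sigma'}.\tag{8}$$

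*Proof.* Each component of $W_J$ is a translated subtorus. So the componentwise invariant forms give a quasi-isomorphic subcomplex. On it $d=0$, and therefore a cocycle splits into cocycles according to form degree. The part of form degree $n$ has $J=\emptyset$. It represents the image of $c_\sigma$ in $H^n(\mathbb T)$, so it is $dy_1\wedge\dots\wedge dy_n$.

Multiplication by $N$ fixes the $\ell$-torsion points. It therefore preserves every component of every $W_J$, and it multiplies invariant $k$-forms by $N^k$. Hence the left side of (8) is the pullback of $c_\sigma$. Pulling back a bump form near $y\in\sigma$ gives the right side. ∎

## 5. Proof of Theorem 2

Call a form on $C^n$ *alternating* if each permutation of the factors multiplies it by the sign of that permutation. An alternating form pulls back to zero on $\{z_i=z_j\}$, because the transposition $(ij)$ acts trivially there. Thus, for a closed 1-form $\lambda$ on $C$, the form $\lambda^{\boxtimes n}$ is closed and relative. Write $\lambda_i$ for the pullback of $\lambda$ from the $i$-th factor.

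**Lemma 8.** The class of $\lambda^{\boxtimes n}$ in $H^n(X,D)$ depends only on the class of $\lambda$ in $H^1(C,P)$.

*Proof.* Two representatives differ by $df$ with $f|_P=0$. At any closed $\lambda$, the derivative of $\lambda^{\boxtimes n}$ in the direction $df$ is $d\beta_f$, where
$$\beta_f=\sum_i(-1)^{i-1}f(z_i)\,\lambda_1\wedge\dots\wedge\widehat{\lambda_i}\wedge\dots\wedge\lambda_n .$$
The form $\beta_f$ is alternating. It also pulls back to zero on $\{z_i\in P\}$, since $f(z_i)$ and $\lambda_i$ do. So it is relative. ∎

Consequently $Q_s(\lambda)=\langle\varphi_s,[\lambda^{\boxtimes n}]\rangle$ is a homogeneous polynomial of degree $n$ on $H^1(C,P;\mathbb C)$. Its coefficients are holomorphic in $s$.

**Proof of (a).** Let $\alpha_a\in H^1(C,P)$ be the class of a closed bump 1-form across an annulus around $A_a$, normalized by $\int_{B_a}\alpha_a=1$. Let $h_j$ be a smooth function equal to 1 at $p_j$ and 0 at the other points of $P$.

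The column $T(\omega-\bar\omega)$ has A-periods $0$ and B-period matrix $1$. Its integral along the chosen path from $p_1$ to $p_j$ is $\eta_j$. These cycles and paths span $H_1(C,P)$. Hence
$$[\chi]=\alpha+\sum_j\eta_j[dh_j]-T[\omega]\quad\text{in }H^1(C,P)^g.\tag{9}$$
Proposition 5 now gives the exact formula
$$I(v)=Q_s\Big(v^\top\big(\alpha+\textstyle\sum_j\eta_j[dh_j]-T[\omega]\big)\Big).$$
Since $[\omega]$ is holomorphic in $s$, this is almost holomorphic of degree at most $n$. Its constant term is $Q_s(v^\top\alpha)$.

To compute that term, let $\lambda^1,\dots,\lambda^n$ be closed 1-forms. By the polarization identity and Lemma 8, the relative class of
$$\frac1{n!}\sum_{\pi\in S_n}\lambda^{\pi(1)}\boxtimes\dots\boxtimes\lambda^{\pi(n)}$$
depends only on the classes of the $\lambda^i$. Let each $\lambda^i$ represent $v^\top\alpha$, with support in thin annuli around $A_1^i,\dots,A_g^i$. These supports are disjoint, so the displayed form is compactly supported in $U$. Fubini's theorem gives $Q_s(v^\top\alpha)=\sum_{\mathbf a} v_{a_1}\cdots v_{a_n}\mathrm{Av}_{\mathbf a}$.

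**Proof of (b).** Apply Lemma 7 to the walls $\{y_i=y_j\}$ and $\{y_i=0\}$. All their intersections are connected subgroups, so $\ell=1$. The chambers are
$$\sigma_\pi=\{0<y_{\pi(1)}<\dots<y_{\pi(n)}<1\}.$$
Let $y\in\sigma_{\rm id}$. Its preimages under multiplication by $N$ are $y_i'=(y_i+k_i)/N$ with $0\le k_i<N$. Such a point lies in $\sigma_\pi$ exactly when $k_{\pi(1)}\le\dots\le k_{\pi(n)}$, with strict inequality at each descent of $\pi$. Counting these sequences gives
$$E_{{\rm id},\pi}(N)=\binom{N+n-1-\operatorname{des}\pi}{n}.$$

The group $H^1(C,P;\mathbb Z)$ classifies maps $(C,P)\to(\mathbb R/\mathbb Z,0)$ up to homotopy. Choose smooth representatives $f_\lambda$ on a basis and extend additively in $\lambda$. The map $f_\lambda^{\times n}$ sends $\{z_i=z_j\}$ into $\{y_i=y_j\}$, and $\{z_i\in P\}$ into $\{y_i=0\}$. Put
$$o_k(\lambda)=[(f_\lambda^{\times n})^*c_{{\rm id},k}]\in H^n(X,D).$$

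The form $df_\lambda$ is linear in $\lambda$, and $c_{{\rm id},k}$ consists of constant $k$-forms. So $o_k$ is a homogeneous polynomial of degree $k$. Extend it to complex $\lambda$. By Lemmas 7 and 8, $o_n(\lambda)=[\lambda^{\boxtimes n}]$.

For integral $\lambda$, the class $o_k(\lambda)$ depends only on the homotopy class of $f_\lambda$. It is therefore natural under diffeomorphisms of $(C,P)$. The same holds for complex $\lambda$, because a lattice is Zariski dense.

Define
$$\widehat O_k(v)=\langle\varphi,o_k([v^\top\chi])\rangle.$$
Then $\widehat O_n=I$. By (9), $\widehat O_k$ is almost holomorphic, with constant term $\langle\varphi,o_k(v^\top\alpha)\rangle$. Naturality and $\tilde\gamma^*\chi=J\chi$ give the transformation law.

Finally, $f_{\alpha_a}$ is homotopic to the map that winds once across the annulus around $A_a$ and is zero elsewhere. Hence $\langle\varphi,(f_{\alpha_a}^{\times n})^*c_{\sigma_\pi}\rangle=O^a_\pi$. Pulling back (8) and pairing with $\varphi$ gives the stated identity. Setting $N=1$ gives the decomposition of $O^a_{\rm id}$.

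**Proof of (c).** Let $\lambda$ be a closed 1-form and $\nu$ a holomorphic 1-form with $\int_C\nu\wedge\lambda=0$. We first show that the derivative of $Q_s$ at $\lambda$ in the direction $\nu$ vanishes.

Take $f=1$ in the formula for $\beta_f$. Since $P=\emptyset$, the form $\beta_1$ is closed and relative. The form $(\sum_i\nu_i)\wedge\beta_1$ differs from the derivative of $\lambda^{\boxtimes n}$ in the direction $\nu$ by terms containing some $\nu_j\wedge\lambda_j$. This difference is exact and alternating. By averaging it has an alternating primitive, so its relative class is zero.

Replace $\beta_1$ by a cohomologous form compactly supported in $U$. Since $\varphi\wedge\nu_i=0$ by type, the derivative of $Q_s$ vanishes. Applying this along the line $\lambda+\mathbb C\nu$ gives $Q_s(\lambda+\nu)=Q_s(\lambda)$.

It follows that the polynomial $Q_s(v^\top\alpha-w^\top[\omega])$ is unchanged when $w$ is translated by any $w'$ with $v^\top w'=0$. For $v\ne0$, its part of degree $j$ in $w$ is therefore $f_j(v)(v^\top w)^j$. Taking $w=e_a$ shows that $f_j$ is regular where $v_a\ne0$. So $f_j$ is regular on $\mathbb C^g\setminus\{0\}$, and it is a polynomial because $g\ge2$. It is homogeneous of degree $n-2j$. Now put $w=Tv$. ∎

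*Example.* Take $\Phi=\wp(z_1-z_2)\wp(z_2-z_3)\wp(z_3-z_4)\wp(z_4-z_1)$. Li and Zhou computed the ordered integrals. They equal $a+2b$ for the eight dihedral orderings and $a-b$ for the others, where $a$ has weight 8 and $b$ has weight 6. The dihedral orderings have $0,1,1,1,2,2,2,3$ descents, so their binomial coefficients sum to $(N^4+2N^2)/3$. The right side in (b) is then $aN^4+2bN^2$, which separates the two weights as predicted.

## 6. Proof of Theorem 3

In the coordinates $(x,y)$, the pair $(X,D)=(\mathbb T\times\mathbb T,\bigcup D_j)$ does not depend on $\tau$. Let $\lambda=\lambda'dx+\lambda''dy\in H^1(E_\tau)$, with integers $(\lambda',\lambda'')\equiv(0,1)\pmod\ell$. Define
$$p_\lambda:X\to\mathbb T,\qquad p_\lambda(x,y)=\lambda'x+\lambda''y .$$

A component of $D_J$ has the form $(x_0,y_0)+H\times H$, where $H$ is a subtorus and $(x_0,y_0)$ is $\ell$-torsion. The map $p_\lambda$ sends it into the component $y_0+H$ of $W_J$, which does not depend on $\lambda$. The derivative of $p_\lambda$ is linear in $\lambda$. Hence
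$$o_{\sigma,k}(\lambda)=[p_\lambda^*c_{\sigma,k}]\in H^n(X,D)$$
is a homogeneous polynomial of degree $k$. The admissible $\lambda$ are Zariski dense, so it extends uniquely to complex $\lambda$. By Lemma 7, $o_{\sigma,n}(\lambda)=[\lambda^{\boxtimes n}]$.

Put $\varphi=\Phi\,dz_1\cdots dz_n$. Here $T=1/(2i\operatorname{Im}\tau)$ and $\chi=dy-T(dx+\tau\,dy)$. Therefore
$$\widehat F^{(k)}_\sigma=\langle\varphi,o_{\sigma,k}(\chi)\rangle$$
is a polynomial of degree at most $k$ in $T$, with holomorphic coefficients. Its constant term is $\langle\varphi,p_{dy}^*[c_{\sigma,k}]\rangle$.

Equation (8) shows that $E_{\sigma\sigma'}$ is a polynomial independent of $y$. By Fubini's theorem, $\langle\varphi,p_{dy}^*c_{\sigma'}\rangle=F_{\sigma'}$. So (8) also identifies the constant term of $\widehat F^{(k)}_\sigma$ with $F_\sigma^{(k)}$. Taking $N=1$ gives $F_\sigma=\sum_kF^{(k)}_\sigma$.

By Proposition 5, $\widehat F_\sigma^{(n)}$ is the regularized integral. Also
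$$[c_{\sigma,n}]=[dy_1\wedge\dots\wedge dy_n]=\sum_{\sigma'}\operatorname{vol}(\sigma')c_{\sigma'}.$$
This proves (a) and the formula for $F_\sigma^{(n)}$.

Now let $\gamma=\begin{pmatrix}a&b\\c&d\end{pmatrix}\in\Gamma\cap\Gamma(\ell)$. The isomorphism $\tilde\gamma:z\mapsto z/(c\tau+d)$ is
$$(x,y)\mapsto(ax-by,\,-cx+d\,y).$$
It preserves each $D_j$ and the set of admissible $\lambda$, and $p_\lambda\circ\tilde\gamma=p_{\tilde\gamma^*\lambda}$. Hence $\tilde\gamma^*o_{\sigma,k}(\lambda)=o_{\sigma,k}(\tilde\gamma^*\lambda)$ for admissible $\lambda$, and therefore for all $\lambda$. We also have
$$\tilde\gamma^*\chi=(c\tau+d)\chi,\qquad \tilde\gamma^*\varphi_{\gamma\tau}=(c\tau+d)^{m-n}\varphi_\tau.$$
So $\widehat F^{(k)}_\sigma$ has weight $m-n+k$. ∎

*Example.* The volume weights are necessary. Let $Z(z)=\zeta(z)-\frac{\pi^2}3E_2z$, and put
$$\Phi=Z(z-\tau/3)-Z(z)-2\pi i/3.$$
This function has weight 1 for $\Gamma(3)$. Its A-cycle integral is $4\pi i/3$ for $0<y<\frac13$ and $-2\pi i/3$ for $\frac13<y<1$. The weighted average is $0$. The plain average is $\pi i/3$, which does not have weight 1.

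## 7. Proof of Theorem 4

Let $\theta$ be the Riemann theta function and $E$ the prime form. Put
$$R(z,w)=\frac{\theta\big(\int_z^w\omega\big)}{E(z,w)}.$$
This is $\theta(0)$ times the Szegő kernel. It is antisymmetric and is a half-differential in each variable. Its only pole is on the diagonal and is simple, with residue $\pm\theta(0)$. Fay's identity [F, Corollary 2.12] states that
$$\frac{R(z,w)^2}{\theta(0)^2}=B(z,w)+\sum_{a,b}\partial_a\partial_b\log\theta(0)\,\omega_a(z)\omega_b(w),$$
where the Bergman kernel $B$ has zero A-periods. Since $\theta$ is even, it follows that
$$\int_{A_2\times A_3}R^2=\theta(0)\,\partial_2\partial_3\theta(0).$$
Take $\varphi=R(z_1,z_2)R(z_2,z_3)R(z_3,z_1)$.

Choose disjoint curves $A_1,A_1',A_2,A_3$ such that $A_1-A_1'$ bounds a genus-one subsurface $Y$ that contains $A_2$ but not $A_3$. The systems $(A_1,A_2,A_3)$ and $(A_1',A_2,A_3)$ represent the same homology classes, and each has connected complement. Pinching either system in a one-parameter family defines a cusp of $M$.

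By Theorem 1, the limits of $I_{123}(s,t)$ at these two cusps are
$$\int_{A_1\times A_2\times A_3}\varphi_s\qquad\text{and}\qquad\int_{A_1'\times A_2\times A_3}\varphi_s .$$
If $I_{123}$ were almost holomorphic, both limits would equal its constant term.

For $z_2\in A_2$ and $z_3\in A_3$, the only pole in the variable $z_1\in Y$ is at $z_2$. By the residue theorem, the two limits differ by
$$\pm2\pi i\,\theta(0)\int_{A_2\times A_3}R^2=\pm2\pi i\,\theta(0)^2\,\partial_2\partial_3\theta(0).$$
Both $\theta(0)$ and
$$\partial_2\partial_3\theta(0)=-4\pi^2\sum_{m\in\mathbb Z^3}m_2m_3\,e^{\pi i\,m^\top\Omega m}$$
are nonzero Fourier series on the Siegel upper half-space. In genus 3 the image of the period map contains an open set. So the difference is not identically zero on $M$, a contradiction. ∎
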